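# Reproducible Feature Selection Under Arbitrary Correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

Stability selection can discard an entire group of correlated, informative features because its members split the vote. We prove that no choice of base procedure repairs this. For every sparse selection method and every sample size, there is a distribution with one latent signal on which each informative feature is rarely selected.

The obstruction disappears when repeated studies share a random seed. We introduce the *seeded lasso*, a single lasso fit with random observation weights and a linear perturbation that is drawn once and then kept. For every distribution of bounded data, a feature that it selects is selected again from an independent sample with any prescribed probability $q<1$. The guarantee needs no clusters, eigenvalue conditions, minimum signal strength, or correctly specified model.

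With $n$ observations and $p$ features, the excess prediction risk over the $\ell_1$ ball is $O(\varepsilon)$, where $\varepsilon=\log p/(h(q)\sqrt n)$ and $h(q)=\min\{\log(1/q),\sqrt{\log(1/q)}\}$. After rounding, the model has $O(1/\varepsilon)$ features on average. We prove matching lower bounds for $p\ge n$ and $q\ge p^{-1/16}$. This determines, up to constants, the minimax tradeoff between reproducible selection and prediction.

## 1 Introduction

A list of selected features is *stable*, in the sense of Yu (2013), if reasonable changes to the data leave it largely intact. For scientific work, an especially relevant change is to replace the whole sample. Will a second study of the same population report the same features?

*Stability selection* (Meinshausen and Bühlmann, 2010) keeps the features that a base procedure, usually the lasso (Tibshirani, 1996), chooses on most subsamples. Correlated features undermine it. Faletto and Bien (2022) prove, in a model with three features, that two proxies for a latent signal each receive about half of the votes on average, while a weaker feature receives nearly all of them. Their *cluster stability selection* pools votes within given clusters. They evaluate it by plotting prediction error against stability.

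Two questions lie behind such plots. Can a method be sparse, stable, and accurate when nothing is known about the correlations? If so, how much accuracy must it give up for a given level of stability? We answer both.

**Example 1.** Suppose that $X_1,\dots,X_p$ are nearly identical copies of a signal. Sampling noise decides which one the lasso selects. Now give each feature a small random bonus $\omega_j$, large relative to that noise. If the bonuses are redrawn for each fit, the vote is still split. If they are drawn once and reused, the feature with the largest bonus tends to win every time.

The example depends on the features being interchangeable. In general, one feature may substitute for a combination of many others, and the entry of one feature may rearrange the whole model. Our main result is that fixed bonuses work nonetheless, for *every* correlation structure, once the observations are suitably reweighted.

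The resulting method is also optimal. Among sparse procedures that reselect each selected feature with probability at least $q$, the smallest worst-case excess risk is of order $\min\{1,\varepsilon\}$, where

$$
\varepsilon=\frac{\log p}{h(q)\sqrt n},\qquad h(q)=\min\Big\{\log\tfrac1q,\ \sqrt{\log\tfrac1q}\Big\}. \tag{1}
$$

For $q=1-\rho$ near one, this is of order $\log p/(\rho\sqrt n)$. The classical rate $\sqrt{\log p/n}$ (Tsybakov, 2003) is attainable only when $q$ is as small as a negative power of $p$.

We now discuss related work. Meinshausen and Bühlmann (2010), Shah and Samworth (2013), and Faletto and Bien (2022) bound false selections, which is different from bounding disagreement between studies. Zhang, Bien, and Taeb (2025) handle correlation by comparing the subspaces that selected sets span. Xu, Caramanis, and Mannor (2012) show that sparsity conflicts with uniform algorithmic stability. Adrian, Soloff, and Willett (2024) obtain assumption-free stability under deletion of one observation by returning a collection of models.

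Closest in aim are Sun and Melikechi (2026), who study agreement across independent samples. They show that error and power requirements force near-ties. Their guarantee for bagging depends on how far the population selection probabilities lie from the threshold. By sharing a seed, we obtain a guarantee that does not depend on the population.

Shared seeds come from the theory of replicable algorithms (Impagliazzo et al., 2022). That theory usually requires the entire output to be repeated, and its general learners for finite classes search exhaustively (Bun et al., 2023). Hopkins, Impagliazzo, and Ye (2025) relax the requirement to agreement of predictions. Agreement of predictions does not imply agreement of selections when features are correlated.

Several of our ingredients are known. Linear perturbations of the objective appear in online learning (Kalai and Vempala, 2005), privacy (Chaudhuri, Monteleoni, and Sarwate, 2011), and selective inference (Tian and Taylor, 2018). Conditioning on all perturbations but one is the device behind the isolation lemma (Mulmuley, Vazirani, and Vazirani, 1987). Craig, Huang, and Panigrahi (2026) use a related leave-one-feature-out argument to bound the sensitivity of randomized lasso selection probabilities to the response. Dirichlet weights go back to Rubin (1981), and our rounding step is a version of Maurey's argument (Pisier, 1981). The new step is to show that the perturbation a feature needs in order to enter the model varies between studies by only $O(n^{-1/2})$, in any dimension and for any design.

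Our contributions are organized as follows.

- In Section 3 we show that every sparse method without a shared seed splits the vote (Theorem 1). We then prove lower bounds on the risk of methods that do share a seed (Theorems 3 and 4).
- In Section 4 we show that the seeded lasso is reproducible, sparse, and accurate (Theorem 5), and hence minimax optimal (Corollary 6).
- We deduce that stability selection with a fixed seed does not split the vote (Corollary 7). We also obtain fast rates when the features form unknown clusters (Proposition 8).
- The main tool is a concentration inequality for Hellinger-Lipschitz functionals of a reweighted sample (Theorem 9).

## 2 Stability Selection and Reproducibility

We observe $n\ge2$ independent copies of $(X,Y)\sim P$, where $X\in[-1,1]^p$ and $p\ge3$. Nothing is assumed about the dependence among the features.

The loss $\ell(u,y)$ is twice continuously differentiable in $u$, and $\ell(0,Y)$ is integrable. For positive constants $G,H,m$ we assume

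$$
0\le \ell''\le H\ \text{ on }\mathbb R,\qquad |\ell'|\le G\ \text{ and }\ \ell''\ge m\ \text{ on }[-1,1].
$$

Put $\kappa=G\sqrt{H/m}$. Logistic loss satisfies these conditions. By *least squares* we mean $\ell=(y-u)^2/2$ with $|Y|\le1$, for which $H=1$ and $G=\kappa=2$.

A *procedure* returns a set $\hat S\subseteq[p]$ and an integrable coefficient vector $\hat\beta$ supported on $\hat S$. With $R(\beta)=\mathbb E\,\ell(X^\top\beta,Y)$, its excess risk is

$$
\mathcal E(\hat\beta)=\mathbb E R(\hat\beta)-\min_{\|\beta\|_1\le1}R(\beta).
$$

Other radii are covered by rescaling the argument of the loss.

A procedure may use a *seed* and further private randomness, both independent of the data. A second study uses the same seed, a new sample from $P$, and new private randomness. We mark its output with a prime.

**Definition.** A procedure is *$q$-reproducible* if, for every $P$ and every $j$,

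$$
\mathbb P(j\in\hat S\cap\hat S')\ge q\,\mathbb P(j\in\hat S).
$$

Let $\pi_j$ be the selection probability of feature $j$ given the seed. The definition says that $\mathbb E\pi_j^2\ge q\,\mathbb E\pi_j$. Summing over $j$ gives

$$
\mathbb E\sum_j\pi_j(1-\pi_j)=\tfrac12\,\mathbb E|\hat S\triangle\hat S'|\le(1-q)\,\mathbb E|\hat S|.
$$

The sum on the left is the numerator in the stability index of Nogueira, Sechidis, and Brown (2018). That index can be inflated by adding a fixed list of useless features to every model. The featurewise definition cannot be met in this way.

In complementary pairs stability selection (Shah and Samworth, 2013), a base procedure is run on both halves of $B$ random splits of the data, with fresh randomness each time. Feature $j$ is kept if the fraction $\hat\Pi_j$ of fits that select it is at least a threshold $t$.

## 3 Theory

This section gives limits that hold for all procedures, whatever their computational cost. We work with least squares and show the following.

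1. (Theorem 1 and Corollary 2.) Vote splitting cannot be avoided without a shared seed.
2. (Theorems 3 and 4.) With a shared seed, stability still costs accuracy, whether it is measured for each feature or in aggregate.

### 3.1 Without a Shared Seed, Every Sparse Method Splits the Vote

For $\theta\in[0,1]^p$, define $P_\theta$ as follows. The latent variable $Z$ is a uniform sign, and $Y=Z$. Given $Z$, the features are independent signs with $\mathbb E[X_j\mid Z]=\theta_jZ$. A feature with $\theta_j=1$ predicts perfectly, and one with $\theta_j=0$ is pure noise. Call $j$ *informative* if $\theta_j>0$.

**Theorem 1.** *Fix any sample size. Suppose that $\mathbb E|\hat S|\le s$ under every $P_\theta$, where $s>0$. Then there is a $\theta$, with at least $p/2$ coordinates equal to one, under which*

$$
\mathbb P(j\in\hat S)\le 2s/p\quad\text{for every informative }j.
$$

*If the seed is uniform on $N$ values, the expected number of informative features in $\hat S\cap\hat S'$ is at most $2Ns^2/p$.*

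The case $N=1$ is that of no shared seed.

**Corollary 2.** *Run complementary pairs stability selection with $t>1/2$ and any base procedure whose expected model size is always at most $s$. There is a $P_\theta$ under which at least half of the features equal $Y$, yet the probability of keeping any informative feature is at most $2s^2/((2t-1)p)$.*

*Proofs.* See Appendix C.1. ∎

The failure identified by Faletto and Bien (2022) therefore affects every sparse base procedure. The proof uses only continuity in $\theta$, so it also applies to Gaussian proxies. It is a fixed-point argument in the spirit of Chase, Moran, and Yehudayoff (2023).

### 3.2 Reproducibility Costs Predictive Accuracy

**Theorem 3.** *There are universal constants $c,p_0>0$ with the following property. Let $p\ge\max\{n,p_0\}$ and $p^{-1/16}\le q<1$. Suppose that a procedure is $q$-reproducible and has $\mathbb E|\hat S|\le p^{3/4}$ for all $P$. Then, for each $k\in[p]$, there is a distribution with independent features and a $k$-sparse regression function on which*

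$$
\mathcal E(\hat\beta)\ge c\min\{k\varepsilon^2,1/k\}.
$$

*In particular, $\sup_P\mathcal E(\hat\beta)\ge (c/2)\min\{1,\varepsilon\}$.*

*Proof.* See Appendix C.2. ∎

One might suspect that this cost comes from protecting features that are rarely selected. The next result shows that it persists under aggregate notions of stability.

**Theorem 4.** *For each $K\ge1$ there are $c_K,\rho_K,p_K>0$ with the following property. Let $p\ge\max\{n,p_K\}$, $0<\rho\le\rho_K$, and $r\ge n^{-1/2}$. Suppose that $\mathcal E(\hat\beta)\le r$ for all $P$, and that one of the following holds:*

*(a) $\mathbb E\|\hat\beta-\hat\beta'\|_1\le\rho$ for all $P$;*

*(b) $\mathbb E|\hat S|\le K/r$ and $\mathbb E|\hat S\triangle\hat S'|\le\rho\,\mathbb E|\hat S|$ for all $P$.*

*Then $r\ge c_K\min\{1,\ \log p/(\rho\sqrt n)\}$.*

*Proof.* See Appendix C.3. ∎

Case (a) places no restriction on model size.

## 4 The Seeded Lasso

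### 4.1 Description of Method

Let $\mathrm{Laplace}(\tau)$ denote the distribution with density $e^{-|x|/\tau}/(2\tau)$.

> **Algorithm 1 (Seeded lasso).**
> **Input:** data, a level $q\in(0,1)$, a penalty $\lambda\ge0$, and optionally an integer $s\ge1$.
>
> 1. Set $\tau=60\kappa/(h(q)\sqrt n)$.
> 2. From the seed, draw independent $\omega_j\sim\mathrm{Laplace}(\tau)$ and $\upsilon_j\sim\mathrm{Unif}(0,1)$ for $j\in[p]$.
> 3. Privately draw weights $w\sim\mathrm{Dirichlet}(\frac12,\dots,\frac12)$.
> 4. Compute
> $$\hat\beta=\operatorname*{arg\,min}_{\|\beta\|_1\le1}\Big\{\sum_{i=1}^nw_i\,\ell(X_i^\top\beta,Y_i)+\lambda\|\beta\|_1-\omega^\top\beta\Big\}.$$
> 5. If $s$ is given, round to $\tilde\beta_j=\operatorname{sign}(\hat\beta_j)\lceil s|\hat\beta_j|-\upsilon_j\rceil/s$.
>
> **Output:** $\hat\beta$ or $\tilde\beta$, and its support.

Step 4 is one convex program. Its solution is almost surely unique, even if some features are duplicates. The method resembles a single fit of the randomized lasso of Meinshausen and Bühlmann (2010), with $w$ in place of the subsample. The essential difference is that $\omega$ is never redrawn.

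### 4.2 Properties of the Seeded Lasso

The following is our main result.

**Theorem 5.** *For every $P$, the seeded lasso has these properties.*

*(i) (Reproducibility.) For every $j$ and every $b\ge0$,*

$$
\mathbb P(\hat\beta_j>b,\ \hat\beta_j'>b)\ge q\,\mathbb P(\hat\beta_j>b), \tag{2}
$$

*and likewise for $-\hat\beta_j$. Hence the procedure is $q$-reproducible and $\mathbb E\|\hat\beta-\hat\beta'\|_1\le2(1-q)$. The same holds if the second fit uses the same data with new weights.*

*(ii) (Sparsity.) $\mathbb E|\hat S|\le1+4H/\tau$.*

*(iii) (Accuracy.) $\mathcal E(\hat\beta)\le r_0:=\lambda+\tau\log(ep)+5G\sqrt{\log(2p)/n}$.*

*(iv) (Rounding.) The vector $\tilde\beta$ also satisfies (i). Its expected support size is at most $s$, and $\mathcal E(\tilde\beta)\le r_0+H/(2s)$.*

*Proof.* See Appendix A. ∎

Statements (i) and (ii) do not involve $p$. Statement (i) reproduces signs and magnitudes as well as selections.

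**Corollary 6 (The minimax tradeoff).** *Consider least squares with $p\ge\max\{n,p_0\}$ and $p^{-1/16}\le q<1$. Up to universal constants,*

$$
\inf_{\hat\beta}\ \sup_P\ \mathcal E(\hat\beta)\ \asymp\ \min\Big\{1,\ \frac{\log p}{h(q)\sqrt n}\Big\},
$$

*where the infimum is over $q$-reproducible procedures with $\mathbb E|\hat S|\le p^{3/4}$. When $\varepsilon\le1$, the rounded seeded lasso with $\lambda=0$ and $s=\lceil1/\varepsilon\rceil$ attains this rate. Every procedure with this risk has worst-case expected size $\Omega(1/\varepsilon)$.*

Taking $q=1-\rho/2$ shows that both cases of Theorem 4 are sharp as well, for $K$ a sufficiently large constant.

Next we return to stability selection. Run steps 3 and 4 on the same data $B$ times, keeping the seed. Let $\hat\Pi_j$ be the fraction of fits that select $j$, and let $\bar\beta$ be the average fit.

**Corollary 7 (No vote splitting).** *For every $P$ and $j$,*

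$$
\mathbb E[\hat\Pi_j(1-\hat\Pi_j)]\le(1-q)\,\mathbb E\hat\Pi_j .
$$

*For $t\in(0,1)$, the vector with coordinates $\bar\beta_j\mathbf 1\{\hat\Pi_j\ge t\}$ has excess risk at most $r_0+G(1-q)/(1-t)$.*

*Proofs.* See Appendix C.4. ∎

Suppose that $\log p=o(\sqrt n)$, and take $\lambda=0$ and $1-q=(\log^2p/n)^{1/4}$. The last bound then tends to zero uniformly over $P$, in contrast with Corollary 2.

When the features do form clusters, the seeded lasso benefits without knowing them. Suppose that there are latent variables $Z\in[-1,1]^J$ and a partition of $[p]$ into nonempty clusters $C_1,\dots,C_J$ such that

$$
\mathbb E(X_j-Z_c)^2\le\sigma^2\ \ (j\in C_c),\qquad \mathbb E ZZ^\top\succeq\phi I,\qquad \mathbb E[Y\mid X,Z]=Z^\top\gamma .
$$

Here $\phi>0$, $\|\gamma\|_1\le1$, and $\gamma$ has at most $k\ge1$ nonzero entries. A directly observed feature is a cluster of size one.

**Proposition 8.** *Consider least squares in this model, with $p\ge n$ and $q\ge1/p$. There are universal constants $C_0,C$ such that $\lambda=C_0\tau\log p$ gives*

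$$
\mathbb E(X^\top\hat\beta-Z^\top\gamma)^2\le C\Big(\frac{k\varepsilon^2}{\phi}+\sigma^2\Big),\qquad
\mathbb E|\hat S|\le C\Big(\frac{k\log^2p}{\phi}+\frac{\sigma^2}{\tau^2}\Big).
$$

*Proof.* See Appendix C.5. ∎

In the range of Theorem 3, the term $k\varepsilon^2$ is optimal for $k\le1/\varepsilon$.

Unbounded data can be clipped. In least squares with uniformly sub-Gaussian $X_j$ and $Y$, clipping at $C\sqrt{\log n}$ changes $R$ by $O(1/n)$ on the $\ell_1$ ball. After rescaling, Theorem 5(i) and (ii) hold unchanged, and the bound in (iii) grows by a factor $O(\log n)$.

### 4.3 Choice of Weights

For finitely supported probability measures, define the Hellinger distance by

$$
d_H(\mu,\nu)^2=\sum_z\big(\sqrt{\mu\{z\}}-\sqrt{\nu\{z\}}\big)^2 .
$$

Appendix A shows that the critical value of $\omega_j$ is Lipschitz in $d_H$ as a function of the weighted sample. The weights in step 3 turn this property into concentration.

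**Theorem 9.** *Let $F$ be measurable and $L$-Lipschitz for $d_H$. Let $\hat\mu=\sum_iw_i\delta_{z_i}$, where the $z_i$ are i.i.d. from any distribution and $w\sim\mathrm{Dirichlet}(\frac12,\dots,\frac12)$ is independent of them. If $\hat\mu'$ is an independent copy, then*

$$
\mathbb E\,e^{x(F(\hat\mu)-F(\hat\mu'))}\le e^{x^2v^2/2}\quad\text{for all }x\in\mathbb R,\qquad v=5L/\sqrt n .
$$

*The same bound holds conditionally on the sample if only the weights are redrawn.*

*Proof.* See Appendix B.1. ∎

The theorem fails for equal weights. Take a nonatomic distribution and an event $A$ of probability $1/2$. Let $F$ be the distance to the uniform measures on $n$ distinct points of which at least half lie in $A$. At the empirical measure, $F$ is zero with probability at least $1/2$. It is at least $n^{-1/4}$ whenever the count in $A$ is at most $n/2-\sqrt n$.

**Remark 10 (General model classes).** A seed also stabilizes best subset selection, for any model class and any loss with values in $[0,1]$. Let $\hat R(A)$ be the smallest unweighted empirical risk attainable with the features in $A$. Minimize $\hat R(A)-\sum_{j\in A}\omega_j$ over $|A|\le k$.

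The critical value of $\omega_j$ is a difference of two minima, so replacing one observation changes it by at most $2/n$. By the bounded differences inequality, Lemma 13 below applies with $v^2=2/n$. Thus $\tau=5/(h(q)\sqrt n)$ gives $q$-reproducibility. The expected increase in empirical risk is at most $2k\tau\log(ep)$.

## 5 Conclusion

Sparse, reproducible, and accurate selection is possible under arbitrary correlation. It requires a shared seed, and its minimax cost in prediction is given by (1).

The results have limits. The guarantee averages over the seed, which must be chosen independently of the data. Different seeds may favor different proxies, so a reproduced feature need not be causal or uniquely important. Our constants are conservative, and we have not evaluated the method empirically. We also do not know whether the lasso itself needs the observation weights, although Theorem 9 does.

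## A Proof of Theorem 5

We first express the event $\{\hat\beta_j>b\}$ as $\omega_j$ exceeding a critical value. We then show that this value changes little between studies, and that the Laplace tail is insensitive to such a change.

Fix $j$ and all $\omega_l$ with $l\ne j$. For a finitely supported probability measure $\mu$, let $L_\mu(\beta)=\int\ell(x^\top\beta,y)\,d\mu$ and

$$
V_\mu(b)=\min\Big\{L_\mu(\beta)+\lambda\|\beta\|_1-\sum_{l\ne j}\omega_l\beta_l:\ \beta_j=b,\ \|\beta\|_1\le1\Big\}.
$$

This function is convex on $[-1,1]$. Write $T_\mu(b)$ for its right derivative at $b\in[0,1)$.

Let $\hat\mu$ be the weighted sample. The coordinate $\hat\beta_j$ minimizes $V_{\hat\mu}(b)-\omega_jb$, and this minimizer is unique for all but countably many $\omega_j$. So $\hat\beta$ is almost surely unique. For each $b\in[0,1)$, convexity gives, almost surely,

$$
\hat\beta_j>b\iff\omega_j>T_{\hat\mu}(b). \tag{3}
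$$

Call a random variable $D$ *$v$-sub-Gaussian* if $\mathbb Ee^{xD}\le e^{x^2v^2/2}$ for all $x$. The Laplace survival function $\bar F$ has hazard rate at most $1/\tau$, so

$$
\bar F(x+y)\ge e^{-y/\tau}\bar F(x)\qquad(x\in\mathbb R,\ y\ge0). \tag{4}
$$

The next three lemmas are proved in Appendix B.2.

**Lemma 11.** *Let $\beta$ attain $V_\mu(b)$, where $b\in[0,1)$, and put $g=\nabla L_\mu(\beta)$. Then*

$$
T_\mu(b)=g_j+\lambda+\max_{l\ne j}\big(|g_l-\omega_l|-\lambda\big)_+ .
$$

*Moreover, $T_\mu(b)\le T_\mu(0)+4Hb$.*

**Lemma 12.** *For $b\in[0,1)$, $|T_\mu(b)-T_\nu(b)|\le4\kappa\,d_H(\mu,\nu)$.*

**Lemma 13.** *Let $T,T'$ be i.i.d., with $T-T'$ being $v$-sub-Gaussian. If $\tau\ge3v/h(q)$, then $\mathbb E\bar F(\max\{T,T'\})\ge q\,\mathbb E\bar F(T)$.*

### A.1 Proof of Statement (i)

Inequality (2) is trivial for $b\ge1$. For $b<1$, condition on $(\omega_l)_{l\ne j}$. The critical values $T_{\hat\mu}(b)$ and $T_{\hat\mu'}(b)$ are then i.i.d. and independent of $\omega_j$. By Lemma 12 and Theorem 9, their difference is $(20\kappa/\sqrt n)$-sub-Gaussian. Lemma 13 and (3) give (2).

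If both fits use the same data, condition on the data as well. Negative coefficients are handled by changing the signs of $X_j$ and $\omega_j$.

Taking $b=0$ and adding over both signs gives $q$-reproducibility. Integrating over $b$ gives

$$
\mathbb E|\hat\beta_j-\hat\beta_j'|
=2\sum_{\pm}\int_0^\infty\mathbb P(\pm\hat\beta_j>b\ge\pm\hat\beta_j')\,db
\le2(1-q)\,\mathbb E|\hat\beta_j| .
$$

Now sum over $j$ and use $\|\hat\beta\|_1\le1$.

### A.2 Proof of Statement (ii)

By (3), (4), and Lemma 11, applied to both signs,

$$
\mathbb P(|\hat\beta_j|>b)\ge e^{-4Hb/\tau}\,\mathbb P(\hat\beta_j\ne0),\qquad 0\le b<1. \tag{5}
$$

Since $\int_0^1e^{-xb}\,db\ge1/(1+x)$ for $x\ge0$, integration gives $\mathbb P(\hat\beta_j\ne0)\le(1+4H/\tau)\,\mathbb E|\hat\beta_j|$. Sum over $j$.

### A.3 Proof of Statement (iii)

Let $\beta^*$ minimize $R$ on the $\ell_1$ ball. Compare the objective at $\hat\beta$ and at $\beta^*$. Since $\mathbb EL_{\hat\mu}(\beta^*)=R(\beta^*)$ and $\mathbb E\omega=0$,

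$$
\mathcal E(\hat\beta)\le\lambda+\mathbb E\|\omega\|_\infty+\mathbb E\sup_{\|\beta\|_1\le1}\{R(\beta)-L_{\hat\mu}(\beta)\}.
$$

The $|\omega_j|$ are exponential, so $\mathbb E\|\omega\|_\infty\le\tau\log(ep)$.

For the last term, condition on $w$ and apply symmetrization and contraction with independent signs $\xi_i$. This bounds it by

$$
2G\,\mathbb E\Big\|\sum_iw_i\xi_iX_i\Big\|_\infty\le2G\sqrt{2\log(2p)}\ \mathbb E\|w\|_2 .
$$

Finally, $\mathbb E\|w\|_2^2=3/(n+2)$ and $2\sqrt6<5$.

### A.4 Proof of Statement (iv)

For $b\ge0$, the event $\{\tilde\beta_j>b\}$ equals $\{\hat\beta_j>(\lfloor sb\rfloor+\upsilon_j)/s\}$. Both studies use the same $\upsilon_j$, so (2) transfers to $\tilde\beta$. The case of negative coefficients is symmetric.

Given $\hat\beta$, the coordinates $\tilde\beta_j$ are independent. Each has mean $\hat\beta_j$, mean absolute value $|\hat\beta_j|$, and variance at most $|\hat\beta_j|/s$. Each is nonzero with probability at most $s|\hat\beta_j|$. This gives the rest of (i) and the size bound.

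For fixed $x\in[-1,1]^p$, the conditional variance of $x^\top\tilde\beta$ is at most $1/s$. Taylor's theorem therefore bounds the added risk by $H/(2s)$. ∎

## B Proofs of Supporting Results for Theorem 5

### B.1 Proof of Theorem 9

We use the following form of concentration on the sphere. If $U$ is uniform on the unit sphere of $\mathbb R^n$, $n\ge2$, and $f$ is $L$-Lipschitz, then $f(U)-\mathbb Ef(U)$ is $(L/\sqrt{n-1})$-sub-Gaussian. This follows from the logarithmic Sobolev inequality of Mueller and Weissler (1982) by Herbst's argument (Ledoux, 2001, Chapter 5).

The vector $(U_i^2)_{i\le n}$ has the law of $w$. Also, for unit vectors $u,u'$ and any points $z_i$, possibly repeated,

$$
d_H\Big(\sum_i u_i^2\delta_{z_i},\ \sum_i u_i'^2\delta_{z_i}\Big)\le\|u-u'\|_2 .
$$

Write $F(z,w)=F(\sum_iw_i\delta_{z_i})$.

*Changing the weights.* For fixed $z$, the map $u\mapsto F(z,(u_i^2))$ is $L$-Lipschitz. Hence $F(z,w)-F(z,w')$ is $(\sqrt2L/\sqrt{n-1})$-sub-Gaussian. This proves the conditional claim.

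*Changing the sample.* Draw $2n$ i.i.d. points $z_i^+,z_i^-$, and define

$$
f(u)=F\Big(\sum_i(u_i)_+^2\,\delta_{z_i^+}+(u_i)_-^2\,\delta_{z_i^-}\Big).
$$

The map $u\mapsto(u_+,u_-)$ is 1-Lipschitz. So, given the points, $f(u)-f(-u)$ is odd and $2L$-Lipschitz. It follows that $f(U)-f(-U)$ is $(2L/\sqrt{n-1})$-sub-Gaussian.

Given $U$, the values $f(U)$ and $f(-U)$ use the same weights on complementary halves of the $2n$ points. Their joint law is therefore that of $F(z,w)$ and $F(z',w)$, for independent samples $z,z'$.

Now $F(z,w)-F(z',w')$ is the sum of one difference of each kind. By Hölder's inequality, the sub-Gaussian parameters add. Their sum is $(2+\sqrt2)L/\sqrt{n-1}\le5L/\sqrt n$. ∎

### B.2 Proofs of Lemmas Stated in the Proof of Theorem 5

*Proof of Lemma 11.* Put $\chi=\max_{l\ne j}(|g_l-\omega_l|-\lambda)_+$ and $c_0=L_\mu(\beta)-g^\top\beta$. Let $\beta'$ be feasible for $V_\mu(b')$, where $b'\in[0,1]$. By convexity of $L_\mu$, its objective value is at least

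$$
c_0+(g_j+\lambda)b'+\sum_{l\ne j}\big[(g_l-\omega_l)\beta'_l+\lambda|\beta'_l|\big]. \tag{6}
$$

The minimum of the sum over $\|\beta'_{-j}\|_1\le1-b'$ is $-(1-b')\chi$. When $b'=b$, first-order optimality says that $\beta_{-j}$ attains this minimum. Thus $V_\mu(b)=c_0+(g_j+\lambda)b-(1-b)\chi$.

For general $b'$, homogeneity shows that the minimum is attained by $\beta'_{-j}=\beta_{-j}(1-b')/(1-b)$. This choice has $\|\beta'-\beta\|_1\le2|b'-b|$, so its objective value exceeds (6) by at most $2H(b'-b)^2$. Therefore

$$
0\le V_\mu(b')-V_\mu(b)-(b'-b)(g_j+\lambda+\chi)\le2H(b'-b)^2 .
$$

This identifies $T_\mu(b)$. Adding the upper bounds for the pairs $(0,b)$ and $(b,0)$ gives $b\,(T_\mu(b)-T_\mu(0))\le4Hb^2$. ∎

*Proof of Lemma 12.* List the union of the supports as $(x_i,y_i)$, with masses $\mu_i,\nu_i$, and put $c_i=(\mu_i+\nu_i)/2$. Let $\beta$ and $\beta'$ attain $V_\mu(b)$ and $V_\nu(b)$. Define

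$$
d_i=x_i^\top(\beta-\beta'),\quad r_i=\ell'(x_i^\top\beta,y_i),\quad r_i'=\ell'(x_i^\top\beta',y_i),\quad a_i=\mu_ir_i-\nu_ir_i' .
$$

The two problems have the same convex penalty and the same feasible set. Adding their optimality inequalities gives $\sum_ia_id_i\le0$.

By the mean value theorem, $r_i-r_i'=H_id_i$ with $H_i\in[m,H]$. Hence

$$
a_i=c_iH_id_i+e_i,\qquad e_i=\tfrac12(\mu_i-\nu_i)(r_i+r_i'),\qquad |e_i|\le2G\sqrt{c_i}\,\big|\sqrt{\mu_i}-\sqrt{\nu_i}\big| .
$$

Multiply the first identity by $a_i/(c_iH_i)$ and sum. This gives $\sum_i a_i^2/(c_iH_i)\le\sum_i a_ie_i/(c_iH_i)$. By Cauchy–Schwarz,

$$
\sum_i\frac{a_i^2}{c_iH_i}\le\sum_i\frac{e_i^2}{c_iH_i}\le\frac{4G^2}{m}\,d_H(\mu,\nu)^2 .
$$

Since $\sum_ic_iH_i\le H$, another application of Cauchy–Schwarz yields

$$
\|\nabla L_\mu(\beta)-\nabla L_\nu(\beta')\|_\infty\le\sum_i|a_i|\le2\kappa\,d_H(\mu,\nu).
$$

The formula in Lemma 11 is 2-Lipschitz in $g$ for the sup norm, which completes the proof. ∎

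*Proof of Lemma 13.* Rescale so that $\tau=1$. Put $W=e^{-T}$, $W'=e^{-T'}$, $M=\min\{W,W'\}$, and $D=T-T'$. Independence and $\mathbb Ee^{-D}<\infty$ imply $\mathbb EW<\infty$.

By (4), $\mathbb E\bar F(\max\{T,T'\})\ge\mathbb E[\bar F(T)\varphi(T)]$, where $\varphi(x)=\mathbb Ee^{-(T'-x)_+}$. Both $\varphi(x)$ and $e^x\bar F(x)$ are nondecreasing. They are therefore nonnegatively correlated under the law of $T$ tilted by $W$. This gives

$$
\frac{\mathbb E[\bar F(T)\varphi(T)]}{\mathbb E\bar F(T)}\ge\frac{\mathbb E[W\varphi(T)]}{\mathbb EW}=\frac{\mathbb EM}{\mathbb EW}.
$$

Pointwise, $W\le M^{1/2}(WW')^{1/4}e^{3|D|/4}$. Hölder's inequality with exponents $(2,4,4)$ then gives $\mathbb EM/\mathbb EW\ge(\mathbb Ee^{3|D|})^{-1/2}$.

Write $h=h(q)$. Since $3D$ is $h$-sub-Gaussian,

$$
\mathbb Ee^{3|D|}\le\mathbb E\cosh 3D+\big(\mathbb E\sinh^23D\big)^{1/2}
\le e^{h^2/2}+\Big(\frac{e^{2h^2}-1}{2}\Big)^{1/2}
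\le(1+h)e^{h^2}\le e^{h+h^2}.
$$

Both $h$ and $h^2$ are at most $\log(1/q)$, so $\mathbb EM/\mathbb EW\ge q$. ∎

## C Other Results

### C.1 Proofs of Theorem 1 and Corollary 2

The function $p_j(\theta)=\mathbb P_\theta(j\in\hat S)$ is a polynomial in $\theta$. Consider the map that sends each $\theta_j$ to $\theta_j+2s/p-p_j(\theta)$, clipped to $[0,1]$. By Brouwer's theorem it has a fixed point.

At that point, $\theta_j>0$ implies $p_j\le2s/p$, and $\theta_j<1$ implies $p_j\ge2s/p$. Since $\sum_jp_j\le s$, at most $p/2$ coordinates are below one.

With $N$ equally likely seeds, $\pi_j\le Np_j$. So the sum of $\mathbb E\pi_j^2$ over informative $j$ is at most $(2Ns/p)\sum_jp_j\le2Ns^2/p$.

For the corollary, apply the theorem to the base procedure at sample size $\lfloor n/2\rfloor$. We use the counting argument of Shah and Samworth (2013). If $\hat\Pi_j\ge t$, then both halves select $j$ in at least a fraction $2t-1$ of the splits. That fraction has mean $p_j^2$. Apply Markov's inequality and sum over informative $j$. ∎

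### C.2 Proof of Theorem 3

We first show that a stable procedure responds slowly to changes in the distribution.

**Lemma 14.** *Let $P$ and $Q$ have the same law of $X$, with $Y\in\{-1,1\}$. Suppose that their regression functions are bounded by $1/2$ and are at $L^2$ distance at most $\Delta$.*

*(i) For every value of the seed, $\pi_j(P)^2\le e^{2n\Delta^2}\pi_j(Q)$.*

*(ii) If $\Delta\le1/(2\sqrt n)$, every integrable real output $\Psi$ of a procedure satisfies*

$$
|\mathbb E_P\Psi-\mathbb E_Q\Psi|\le2\,\mathbb E_P|\Psi-\Psi'|+2\,\mathbb E_Q|\Psi-\Psi'| .
$$

*Proof.* We have $\chi^2(P\|Q)\le4\Delta^2/3$, so $1+\chi^2(P^n\|Q^n)\le e^{2n\Delta^2}$. Part (i) follows by Cauchy–Schwarz.

In (ii), Pinsker's inequality bounds the total variation distance between the samples by $\sqrt n\Delta\le1/2$. Condition on the seed, and let $m_P,m_Q$ be the conditional means of $\Psi$. The two laws of $\Psi$ have a common part of mass at least $1/2$. Integrate $|m_P-m_Q|\le|\Psi-m_P|+|\Psi-m_Q|$ over that part. Then use $\mathbb E_P|\Psi-m_P|\le\mathbb E_P|\Psi-\Psi'|$, and the same bound for $Q$. Finally, average over the seed. ∎

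The proof of the theorem now follows the pattern of packing arguments in privacy (Hardt and Talwar, 2010).

Let the features be independent uniform signs. Form $k$ disjoint blocks of size $N=\lfloor p/k\rfloor$, so that $kN\ge p/2$. Independently for each block, leave it *off* with probability $1/2$, and otherwise activate one uniformly chosen member. Let $Y\in\{-1,1\}$ satisfy

$$
\mathbb E[Y\mid X]=b\sum_{j\text{ active}}X_j,\qquad b=\min\{\varepsilon/300,\ 1/(2k)\}.
$$

Fix all blocks but one, and raise the coefficient of a member $j$ of that block from $0$ to $b$ in steps. Write $\alpha=\log(1/q)$ and $h=h(q)$.

*Case $\alpha\le1/8$.* Use steps of length at most $1/(2\sqrt n)$. For $\Psi=\mathbf 1\{j\in\hat S\}$, reproducibility gives $\mathbb E|\Psi-\Psi'|\le2\alpha\,\mathbb E\Psi$. By Lemma 14(ii), each step multiplies $\mathbb P(j\in\hat S)$ by at most $(1+4\alpha)/(1-4\alpha)\le e^{9\alpha}$. There are at most $1+2b\sqrt n$ steps.

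*Case $\alpha>1/8$.* Use steps of length at most $\sqrt{\alpha/(2n)}$. By Lemma 14(i) and $q\,\mathbb E\pi_j\le\mathbb E\pi_j^2$, each step multiplies the probability by at most $e^{2\alpha}$. There are at most $1+b\sqrt{2n/\alpha}$ steps, and $\sqrt\alpha\le\sqrt8\,h$.

In either case, the total factor is at most

$$
\Gamma=e^2q^{-2}e^{18hb\sqrt n}\le e^2p^{3/16}.
$$

The expected number of active features that are selected is therefore at most

$$
\frac{\Gamma}{2N}\sum_{\text{blocks }C}\ \sum_{j\in C}\mathbb P(j\in\hat S\mid C\text{ off})
\le\frac{\Gamma}{N}\,\mathbb E|\hat S|\le2e^2k\,p^{-1/16}.
$$

For $p\ge p_0$ this is at most $k/4$. On average $k/2$ features are active, so at least $k/4$ are missed on average. Each missed feature adds $b^2/2$ to the excess risk. The average excess risk is thus at least $kb^2/8$.

For the last assertion, take $k=\lceil1/\varepsilon\rceil\le\sqrt n+1$. ∎

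### C.3 Proof of Theorem 4

We may assume $r\le1/800$. Put $k=\lfloor1/(800r)\rfloor$ and $d=\lfloor\frac12\log_2p\rfloor$. Then $1\le k\le\sqrt p$ and $r\ge1/(1600k)$. It suffices to prove that

$$
kd\le C_K\,\rho\sqrt n . \tag{7}
$$

*The distributions.* Let $I$ be uniform on $[d]$, and let $\xi_1,\dots,\xi_k$ be independent uniform signs. For $a\in[k]$ and $v\in\{-1,1\}^d$, define the feature $X_{a,v}=\xi_av_I$. This uses $k2^d\le p$ features. Set the rest to zero.

Draw independent parameters $g_a\sim N(0,I_d)$, and let $\theta_a=\sin g_a$ coordinatewise. Given these parameters, let $Y\in\{-1,1\}$ have conditional mean $(2k)^{-1}\sum_a\xi_a\theta_{a,I}$. Each $\theta_a$ is a convex combination of sign vectors. So the regression function is linear in the features, with coefficients of $\ell_1$ norm $1/2$.

Put $\hat\theta_a=2k\sum_v\hat\beta_{a,v}v$. Averaged over $g$, the excess risk is $(8k^2d)^{-1}\sum_a\mathbb E\|\hat\theta_a-\theta_a\|_2^2$. Hence $\sum_a\mathbb E\|\hat\theta_a-\theta_a\|_2^2\le kd/100$. Since $\mathbb E\langle\theta_a,g_a\rangle=e^{-1/2}d>0.6d$, Cauchy–Schwarz gives

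$$
\sum_a\mathbb E\langle\hat\theta_a,g_a\rangle\ge kd/2,\qquad\sum_a\mathbb E\|\hat\theta_a\|_2^2\le1.21\,kd . \tag{8}
$$

Set $\eta=k\sqrt{d/n}$ and $\Lambda(g)=2\max_a\|g_a\|_2+2+4/\eta$. Gaussian concentration gives $\mathbb E\max_a\|g_a\|_2\le\sqrt d+\sqrt{2\log k}\le3\sqrt d$. Thus

$$
\mathbb E\Lambda\le\sqrt d\,\Big(8+\frac{4\sqrt n}{kd}\Big). \tag{9}
$$

**Lemma 15.** *Let $\Psi$ be an integrable real output, and put $\delta(g)=\mathbb E[\,|\Psi-\Psi'|\mid g\,]$. Let $T=\langle u,g_a\rangle$ for a fixed unit vector $u$. If $\psi$ is 1-Lipschitz and $\mathbb E\psi(T)=0$, then $|\mathbb E[\Psi\psi(T)]|\le\mathbb E[\delta(g)\Lambda(g)]$.*

*Proof.* Condition on the components of $g$ orthogonal to this direction. View $\delta$ and $\bar\Psi=\mathbb E[\Psi\mid g]$ as functions of $T$. Changing $T$ by at most $\eta$ changes the regression function by at most $\eta/(2k\sqrt d)=1/(2\sqrt n)$ in $L^2$.

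For $x<y$, apply Lemma 14(ii) along the points of a grid of spacing $\eta$ between $x$ and $y$. Averaging over a uniform shift of the grid gives

$$
|\bar\Psi(x)-\bar\Psi(y)|\le2\delta(x)+2\delta(y)+\frac4\eta\int_x^y\delta .
$$

Let $\tilde T$ be an independent copy of $T$. Then

$$
|\mathbb E[\bar\Psi(T)\psi(T)]|\le\tfrac12\,\mathbb E\big[|\bar\Psi(T)-\bar\Psi(\tilde T)|\,|T-\tilde T|\big].
$$

For each $x$, the quantity $\frac12\mathbb E[|T-\tilde T|\,\mathbf 1\{x\text{ lies between }T,\tilde T\}]$ equals $\operatorname{Cov}(T,\mathbf 1\{T>x\})$, which is the standard normal density at $x$. The last display is therefore at most $\mathbb E[\delta(T)(2|T|+2+4/\eta)]$. Now use $|T|\le\|g_a\|_2$. ∎

*Case (a).* Apply Lemma 15 with $\Psi=\hat\beta_{a,v}$, $u=v/\sqrt d$, and $\psi(x)=x$. For every $g$, the corresponding functions $\delta(g)$ sum to at most $\rho$. Hence (8) gives

$$
kd/2\le2k\sqrt d\,\rho\,\mathbb E\Lambda .
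$$

By (9), this implies $kd\le32\rho\sqrt n$ when $\rho\le1/64$.

*Case (b).* Let $\hat S_a=\{v:(a,v)\in\hat S\}$, and let $\mathsf P_a$ be the orthogonal projection onto its span. That span contains $\hat\theta_a$. So (8) and Cauchy–Schwarz give $\sum_a\mathbb E\|\mathsf P_ag_a\|_2^2\ge kd/5$.

Put $K_1=1600K$ and $M=300K_1$, so that $\mathbb E|\hat S|\le K_1k$. Choose $a$ uniformly from $[k]$, and set

$$
A=\|\mathsf P_ag_a\|_2\,\mathbf 1\{|\hat S_a|\le M\}.
$$

We have $\mathbb P(|\hat S_a|>M)\le1/300$ and $\mathbb E\|g_a\|_2^4\le3d^2$. By Cauchy–Schwarz, $\mathbb EA^2\ge d/5-d/10=d/10$. Hölder's inequality then gives

$$
\mathbb EA\ge\frac{(\mathbb EA^2)^{3/2}}{(\mathbb EA^4)^{1/2}}\ge\frac{\sqrt d}{55}.
$$

For each set $D$ of at most $M$ sign vectors, fix an orthonormal basis $\mathcal B_D$ of its span. Then

$$
A\le\sum_D\sum_{u\in\mathcal B_D}\mathbf 1\{\hat S_a=D\}\,|\langle u,g_a\rangle| .
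$$

Apply Lemma 15 to each term, with $\Psi=\mathbf 1\{\hat S_a=D\}$ and $\psi(x)=|x|-\mathbb E|T|$. For fixed $a$, the functions $\delta(g)$ sum over $D$ to at most $2\,\mathbb P(\hat S_a\ne\hat S_a'\mid g)$. The average of this over $a$ is at most $2\rho K_1$. Therefore

$$
\sqrt d/55\le M+2MK_1\rho\,\mathbb E\Lambda .
$$

For $p_K$ large and $\rho_K$ small, (9) now yields (7). ∎

### C.4 Proofs of Corollaries 6 and 7

*Proof of Corollary 6.* The lower bound is Theorem 3. If $\varepsilon>1$, the zero vector gives the upper bound. Otherwise apply Theorem 5(iv), noting that $\tau\log p=120\varepsilon$ and $\varepsilon\ge\sqrt{\log p/n}$. The latter inequality also gives $s\le\sqrt n+1\le p^{3/4}$.

For the claim about size, suppose that $\mathbb E|\hat S|\le s_0\le p/2$ for all $P$, where $s_0>0$. Let the features be independent signs, and let $Y$ be the average of $k=\lceil2s_0\rceil$ of them. At least $k/2$ of these are missed on average, so the excess risk is at least $1/(4k)$. ∎

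*Proof of Corollary 7.* Write $\hat\beta^{(1)},\dots,\hat\beta^{(B)}$ for the fits. The same-data version of (2), used at $b=0$ and then integrated over $b$, gives for all $i,i'$

$$
\mathbb P\big(\hat\beta_j^{(i)}\ne0=\hat\beta_j^{(i')}\big)\le(1-q)\,\mathbb P(\hat\beta_j\ne0),\qquad
\mathbb E\big[|\hat\beta_j^{(i)}|\,\mathbf 1\{\hat\beta_j^{(i')}=0\}\big]\le(1-q)\,\mathbb E|\hat\beta_j| .
$$

Averaging the first inequality over $i,i'$ proves the first claim.

Averaging the second and summing over $j$ gives $\sum_j\mathbb E[|\bar\beta_j|(1-\hat\Pi_j)]\le1-q$. So thresholding removes expected $\ell_1$ mass at most $(1-q)/(1-t)$. By convexity, $\mathcal E(\bar\beta)\le r_0$. The claim follows because $R$ is $G$-Lipschitz in the $\ell_1$ norm on the ball. ∎

### C.5 Proof of Proposition 8

Put $e=Y-Z^\top\gamma$, and $\zeta_j=X_j-Z_c$ for $j\in C_c$. Write $\hat Pf$ for the $w$-weighted sample average of $f$, and $Pf$ for its expectation.

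*A good event.* Represent $w_i=\xi_i^2/\|\xi\|_2^2$ with $\xi\sim N(0,I_n)$. Let $|f|\le4$ and $x\ge1$. With probability at least $1-3e^{-x}$,

$$
|\hat Pf-Pf|\le C\big(\sqrt{x\operatorname{Var}(f)/n}+x/n\big).
$$

This is trivial for $x>n/16$. Otherwise it follows from Bernstein's inequality for $\sum_i\xi_i^2(f_i-Pf)$ and the bound $\mathbb P(\|\xi\|_2^2<n/2)\le e^{-n/16}$.

Take $\eta=C_1\sqrt{\log p/n}$ and $u=C_1\sigma^2+\eta^2$, with $C_1$ large. Choose $C_0\ge4$ large enough that $\lambda\ge6\eta$. This is possible because $q\ge1/p$. By a union bound, with probability at least $1-2/p$,

$$
\|\omega\|_\infty\le\frac\lambda2,\quad
\max_c|\hat P(eZ_c)|\le\eta,\quad
\max_{c,c'}|(\hat P-P)Z_cZ_{c'}|\le\eta,\quad
\max_j\hat P\zeta_j^2+\max_j|\hat P(e\zeta_j)|\le u .
$$

We work on this event.

*Prediction.* Let $A\beta\in\mathbb R^J$ be the vector of cluster sums of $\beta$. Among vectors with $A\beta=a$, the least value of $\lambda\|\beta\|_1-\omega^\top\beta$ is

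$$
\mathrm{Pen}(a)=\sum_c\Big[(a_c)_+\big(\lambda-\max_{j\in C_c}\omega_j\big)+(a_c)_-\big(\lambda+\min_{j\in C_c}\omega_j\big)\Big].
$$

Each coefficient here lies in $[\lambda/2,3\lambda/2]$. For $a=\gamma$, the least value is attained by a vector $\beta^\circ$ with at most one nonzero entry per cluster, so $\|\beta^\circ\|_1\le1$.

Let $I$ be the support of $\gamma$, and define

$$
\Delta=A\hat\beta-\gamma,\qquad Q=P(Z^\top\Delta)^2,\qquad W=\lambda\|\hat\beta\|_1-\omega^\top\hat\beta-\mathrm{Pen}(A\hat\beta)\ge0 .
$$

Note that $X^\top\beta-Z^\top\gamma=Z^\top(A\beta-\gamma)+\zeta^\top\beta$ for every $\beta$. Compare the objective at $\hat\beta$ and at $\beta^\circ$, using $(x+y)^2\ge x^2/2-y^2$. This gives

$$
\tfrac14\hat P(Z^\top\Delta)^2+W\le\eta\|\Delta\|_1+2u+\tfrac{3\lambda}2\|\Delta_I\|_1-\tfrac\lambda2\|\Delta_{I^c}\|_1 .
$$

Since $\|\Delta\|_1\le2$, we have $Q\le\hat P(Z^\top\Delta)^2+2\eta\|\Delta\|_1$. Also $2\lambda\|\Delta_I\|_1\le2\lambda\sqrt{kQ/\phi}\le Q/8+8k\lambda^2/\phi$. Combining these bounds,

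$$
\tfrac18Q+W+\tfrac\lambda4\|\Delta_{I^c}\|_1\le\varrho:=8k\lambda^2/\phi+2u . \tag{10}
$$

The squared prediction error is at most $2Q+2\sigma^2$ on the good event, and at most $4$ off it. Since $\lambda=120C_0\varepsilon$, $\phi\le1$, and $1/p\le\varepsilon^2$, the first claim follows.

*Model size.* If $\tau\ge1$, Theorem 5(ii) suffices. Assume $\tau<1$. Call $j$ *extreme* if $\omega_j$ is within $\tau$ of the largest or smallest perturbation in its cluster. By (4), the probability that $\omega_j$ is within $\tau$ of the largest is at most $\exp(1)$ times the probability that it is the largest. So a cluster has at most $6$ extreme members on average.

Consider a cluster whose coefficients have a nonnegative sum, and let $\omega_{\max}$ be its largest perturbation. Its contribution to $W$ is

$$
\sum_j\big[(\omega_{\max}-\omega_j)(\hat\beta_j)_++(2\lambda+\omega_j-\omega_{\max})(\hat\beta_j)_-\big].
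$$

Clusters with a negative sum are symmetric. Hence the non-extreme features have total $\ell_1$ mass at most $W/\tau$. The clusters outside $I$ have total mass at most $(2/\lambda)(W+\frac{3\lambda}2\|\Delta_{I^c}\|_1)\le12\varrho/\lambda$, by (10).

Thus, apart from the extreme members of clusters in $I$, at most $13\varrho/\tau^2$ coefficients exceed $\tau$ in absolute value. The complement of the good event adds at most $2$ to the expected count. Applying (5) with $b=\tau$ gives

$$
\mathbb E|\hat S|\le\exp(4)\,\big(6k+13\varrho/\tau^2+2\big),
$$

which is the second claim. ∎
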